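\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-2}

\begin{document}

\title{Many-body bulk-edge correspondence for the reversal of quantised Hall drifts at smooth boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A trapped Thouless pump reverses its quantised drift at a critical slope of the trap, and Hubbard repulsion causes a second, partial reflection. The interacting reflection has been explained for a single pair of atoms, whereas a many-body invariant for smooth confinement has been missing. Here, we construct such an invariant for fully dimerised pumps of $N$-component fermions and prove a bulk-edge correspondence for dense clouds in arbitrary spin states. Repulsion creates $N-1$ additional boundaries. The number of atoms reflected by each of them is an integer fixed by the initial occupations, whatever non-adiabatic processes occur at the boundary. Attraction leaves the turning point in place but acts on the reflected cloud, which returns with all of its pairs and larger clusters dissociated. The corrections decay faster than any power of the pump period and vanish in a limit of large clouds and arbitrarily smooth traps.
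\end{abstract}

\maketitle

\paragraph{}
The bulk-edge correspondence turns a difference of bulk invariants into a prediction that holds for any structure of the interface~\cite{hasan,hatsugai}. For Thouless pumps~\cite{thouless}, the bulk invariant extends to interacting systems with a gapped ground state~\cite{niu,bachmann}. A cloud that is pumped up the slope of a trap is far from its ground state, and these results do not apply to it. Zhu \emph{et al.} nevertheless observed a clear reversal of the drift in this setting, and an additional reflection for repulsive interactions~\cite{zhu}. They explained the latter for two atoms, bounded the reflected number by the number of pairs, and left the many-body invariant as an open problem. Related work has treated the splitting of critical points in homogeneous Hubbard pumps~\cite{bertok,lam}, the stability of such pumps~\cite{walter,viebahn,kumar}, edge spectra at a hard wall~\cite{yang}, and the non-adiabatic decay of pumped pairs~\cite{mondal}. To our knowledge, the reflection of a dense interacting cloud has not been derived. Here, we solve this problem for fully dimerised pump cycles. We obtain the exact counting statistics of the interaction-induced reflections for any number of spin components, and we find that attraction changes the reflection as well.

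\paragraph{}
We consider fermions with $N\ge2$ spin components and the Rice-Mele-Hubbard Hamiltonian ($\hbar=1$)
\begin{align}\label{eq:H}
\hat H(\tau)={}&-\sum_{j,\sigma}J_j(\tau)\big(\hat c^\dagger_{j\sigma}\hat c_{j+1\sigma}+\text{h.c.}\big)\\
&+\sum_j\Big\{\big[(-1)^j\Delta(\tau)+V_j\big]\hat n_j+\frac U2\hat n_j(\hat n_j-1)\Big\}.\nonumber
\end{align}
Bond $j$ joins sites $j$ and $j+1$, and its gradient is $F_j=V_{j+1}-V_j$. We divide the drive of period $T$ into half-cycles $s=0,1,\dots$, with $\theta=2\tau/T-s\in[0,1]$. The cycle is fully dimerised if, during half-cycle $s$, the bonds with $j\equiv s \pmod 2$ have tunnelling $J(\theta)$ and the others have none. The offset is $\Delta=-(-1)^s\Delta_0f(\theta)$, with $f(0)=1$ and $f(1)=-1$. The tunnelling $J$ vanishes at $\theta=0,1$ and is positive in between. Both functions are smooth, with all derivatives vanishing at $\theta=0,1$, and are otherwise arbitrary. Strongly dimerised cycles were used in refs.~\cite{qian,zhu}, and their description as circuits of two-site gates follows refs.~\cite{circuits,wampler}.

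\paragraph{}
The invariant is defined bond by bond in the actual trap. While bond $j$ is active, the energy difference across it is $w_j=F_j+2\Delta_0f$. The point $w_j+iJ$ describes an arc in the upper half-plane, which ends at $-g_j$, where $g_j=2\Delta_0-F_j$. With $u=|U|$ and $F_j>-2\Delta_0$, we count the level crossings $w=0,-u,\dots,-(N-1)u$ that lie under the arc:
\begin{align}\label{eq:C}
C_j&=\frac1\pi\sum_{q=0}^{N-1}\int_{\theta=0}^{1}d\arg\big(w_j+qu+iJ\big)\nonumber\\
&=\#\{q\in\{0,\dots,N-1\}:\ qu<g_j\}.
\end{align}
This integer does not depend on the shape of the arc. It drops by one wherever the local tilt $F/2$ passes
\begin{equation}\label{eq:edges}
\Delta_0-\nu u/2,\qquad \nu=N-1,\dots,1,0 .
\end{equation}
For $N=2$ and $U>0$, these are the two positions estimated in ref.~\cite{zhu}.

\paragraph{}
The many-body meaning of $C_j$ is a conservation law. An active bond receives $r$ ground-band atoms on its left site and $l$ excited-band atoms on its right site. After the half-cycle, it sends $r'$ atoms to the right and $l'=r+l-r'$ atoms to the left. The outcome of this collision generally depends on the spins. For repulsive interactions, however, adiabatic evolution obeys
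\begin{align}
&\min(r',\nu)=\min(r,\nu)&&\text{if }\nu\le C_j,\label{eq:P}\\
&r'<r&&\text{if }r>C_j,\ l=0,\label{eq:S}
\end{align}
in every spin state (Materials and methods). Thus, the first $C_j$ atoms of a ground-band cell are protected against any collision, while an excess is shed into an empty excited band. For attractive interactions, the same rules hold with $r$ and $l$ exchanged. In contrast to free fermions, the two bands can then have different capacities (Table~\ref{tab:C}).

\begin{table}[b]
\caption{\textbf{Capacities of the two bands for $N=2$.} The entries give the largest occupation of a (ground, excited) band cell that crosses a bond intact when the other band is empty.}
\label{tab:C}
\begin{ruledtabular}
\begin{tabular}{lccc}
local tilt & $C_j$ & $U>0$ & $U<0$\\ \hline
$|F|/2<\Delta_0-u/2$ & 2 & (2, 2) & (2, 2)\\
$\Delta_0-u/2<F/2<\Delta_0$ & 1 & (1, 2) & (2, 1)\\
$F/2>\Delta_0$ & 0 & (0, 0) & (0, 0)
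\end{tabular}
\end{ruledtabular}
\end{table}

\paragraph{}
In a smooth trap, many bonds lie too close to a boundary to be adiabatic. We therefore fix a margin $0<\gamma<u/2$ and define
\begin{align}\label{eq:bonds}
b_\nu&=\min\{j:\ g_j<(\nu-1)u+\gamma\},&&1\le\nu\le N,\nonumber\\
j_\nu&=\min\{j:\ g_j\le\nu u-\gamma\},&&0\le\nu<N.
\end{align}
The bonds $j_\nu\le j<b_\nu$ form the bulk region with $C=\nu$, and the bonds $b_{\nu+1}\le j<j_\nu$ form boundary layer $\nu$. We make no assumption about transitions across the small gaps in these layers. The gradient is taken to be non-decreasing and unbounded, with increments of at most $\Delta_0$, and with $|F_j|\le2\Delta_0-(N-1)u-\gamma$ for $j\le0$. This includes a harmonic trap with $F_{j+1}-F_j=2V_0$, whose far flank is continued linearly so that only one side reflects.

The cloud starts in any state of $\mathcal N$ atoms in $M$ consecutive ground-band cells, that is, on the sites $0,-2,\dots,-2(M-1)$. We require
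\begin{equation}\label{eq:length}
(N-1)^2M\le D\equiv\min_{1\le\nu<N}(b_\nu-j_\nu).
\end{equation}
In the harmonic trap, $D\ge\lfloor(u-2\gamma)/2V_0\rfloor$, so the cloud may fill a finite fraction of the topological region. We prove that the state after $s$ half-cycles lies within a norm distance
\begin{equation}\label{eq:error}
\epsilon=\mathcal Ns\,\big(A_pT^{-p}+\eta T\big)
\end{equation}
of a state for which statements (i)--(iii) below are exact. Here, $p$ is any positive integer, and $A_p$ is independent of the trap, the cloud and $s$. The parameter $\eta$ bounds any deviation of the tunnellings from the dimerised cycle. A measurement therefore violates the statements with probability at most $\epsilon^2$.

\paragraph{}
(i) \emph{For $U>0$, each boundary $\nu=N-1,\dots,1$ emits a separate echo, which drifts back by one unit cell per cycle. If the initial occupations of the cells are $r_0,\dots,r_{M-1}$, then echo $\nu$ contains exactly}
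\begin{equation}\label{eq:echo}
Q_\nu=\sum_{a=0}^{M-1}\big[\min(r_a,\nu+1)-\min(r_a,\nu)\big]
\end{equation}
\emph{atoms at all times $s\ge b_\nu+M$.}

Equation~\ref{eq:echo} is a many-body bulk-edge correspondence. It involves only the incoming occupations and the invariants $\nu+1$ and $\nu$ on the two sides. The spin state, the dynamics in the layers and the collisions between incoming and reflected atoms all drop out. The right-hand side counts the cells with more than $\nu$ atoms. If these counts fluctuate initially, their full joint distribution is transferred to the echoes, up to $\epsilon$ in total variation. For $N=2$, the upper bound of ref.~\cite{zhu} becomes an equality. For general $N$, a band insulator is divided into $N$ clouds of exactly $M$ atoms, the last of which travels on to the outer boundary.

\paragraph{}
(ii) \emph{For $U<0$, no atom is reflected before the cloud has reached the outer layer $\nu=0$. No excited-band cell that has returned to the sites $j\le j_1$ holds more than one atom.}

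The first part agrees with the unchanged turning point observed in ref.~\cite{zhu}. The second part shows that the pairs do not behave as hard-core bosons after the turn. The ground band delivers up to $N$ atoms per cycle to the outer boundary, whereas the adjacent excited band protects only one. The surplus is sent back to the boundary and reflected again. Atoms can recombine during this process, but no cluster survives the passage through the region $C=1$. Mondal \emph{et al.} found a different band-dependent dissociation of pairs in a quasiperiodic pump~\cite{mondal}. Their mechanism is non-adiabatic and has the opposite band dependence, with attractive pairs being stable in the top band.

\paragraph{}
(iii) \emph{For $N=2$ and either sign of $U$, and for any $N$ if $U<0$, all but at most $Nm$ atoms are drifting back for good once $s\ge s_0$, where}
\begin{equation}\label{eq:return}
m=j_0-b_1+2,\quad s_0=b_1+2M+2(b_1-j_1)\mathcal N .
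\end{equation}

In the harmonic trap, $m\le\gamma/V_0+3$. We can now take the limit of a smooth trap and a large cloud, $V_0\to0$ with $M,\mathcal N\propto1/V_0$ (in units of $\Delta_0$). Since $\mathcal Ns_0=O(V_0^{-3})$, the error at $\eta=0$ vanishes for $T=V_0^{-\alpha}$ with any $\alpha>0$. For $\alpha<1$, the drive frequency far exceeds the difference between neighbouring gradients, so the boundaries are not resolved on the scale of the lattice. Statements (i) and (ii) nevertheless become exact. The fraction of atoms that has not returned is at most of order $\gamma$, which can be chosen arbitrarily small. Complete reversal, simulated for one atom in ref.~\cite{zhu}, thus holds for an interacting cloud in this limit.

\paragraph{}
Our proof does not cover cycles with appreciable tunnelling on the inactive bonds, such as the purely sinusoidal Rice-Mele cycle. Some restriction on $\eta$ is unavoidable. If no bond is ever switched off, the trapped ground state does not drift at all for $T\to\infty$, at any $U$ (Materials and methods). The cycle of ref.~\cite{zhu} is strongly dimerised. According to its fitted parameters, the weaker tunnelling stays below 70~Hz for about 80\% of the period, while the stronger one reaches 2~kHz. Its region $C=1$ spans $u/2V_0\approx117$ bonds, so Eq.~\ref{eq:length} is a mild condition. However, $\eta T$ is not small there, and Eq.~\ref{eq:error} gives no quantitative bound for those data. Statement (ii) could be tested by comparing the double occupancy before and after the reflection.

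\paragraph{}
In conclusion, we have derived an invariant that governs the reflection of dense, strongly interacting clouds in dimerised Thouless pumps. It requires neither translation invariance nor a gap of the whole system. For repulsion, its jumps fix the number of atoms in each of $N-1$ echoes, which could be used to measure occupation statistics in $\mathrm{SU}(N)$ gases without single-site resolution. For attraction, it constrains the returning band and forces every returning pair to dissociate. The behaviour of clouds longer than the bulk regions, and the effect of substantial residual tunnelling, remain to be determined.

\clearpage
\setcounter{equation}{0}
\renewcommand\theequation{S\arabic{equation}}
\onecolumngrid

\section{Materials and methods}

\subsection{Level structure of an active bond}

On bond $j$ we use the standard quasi-spin of two fermionic levels~\cite{lipkin},
\begin{equation}
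\hat K_+=\hat K_-^\dagger=\sum_\sigma\hat c^\dagger_{j+1\sigma}\hat c_{j\sigma},\qquad
\hat K_z=\tfrac12(\hat n_{j+1}-\hat n_j).
\end{equation}
Up to a function of the conserved atom number $n=n_j+n_{j+1}$, the Hamiltonian of the bond is
\begin{equation}\label{eq:h}
\hat h(\theta)=-J(\theta)(\hat K_++\hat K_-)+w_j(\theta)\hat K_z+U\hat K_z^2 .
\end{equation}
It acts separately on each multiplet, which has a basis $k=-K,\dots,K$ of eigenstates of $\hat K_z$. Since the occupations $n/2\pm k$ are integers between $0$ and $N$, we have $2K\le N$, and $d=n/2-K$ is a non-negative integer. The spin state enters only through the weights of the multiplets.

For $0<\theta<1$, the matrix of $\hat h$ in a multiplet is tridiagonal with non-zero off-diagonal entries. An eigenvector is then fixed by its first component, so no levels cross. We label the levels by their rank $\rho=0,\dots,2K$, counted from the top for $U>0$ and from the bottom for $U<0$. It remains to identify the ranks at the two ends of the half-cycle, where $\hat h$ is diagonal.

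At $\theta=0$, the energies of $k+1$ and $k$ differ by
\begin{equation}
F_j+2\Delta_0+U(2k+1)\ \ge\ F_j+2\Delta_0-(N-1)u\ \ge\ \gamma .
\end{equation}
The levels are thus ordered by $k$. The incoming occupations are $r=n/2-k$ and $l=n/2+k$, which gives $r=d+\rho$ for $U>0$ and $l=d+\rho$ for $U<0$.

At $\theta=1$, the state $k'$ has outgoing occupations $r'=n/2+k'$ and $l'=n/2-k'$. We set $x=K+k'$ for $U>0$ and $x=K-k'$ for $U<0$, so that $r'=d+x$ and $l'=d+x$, respectively. The energy is $\mathrm{sgn}(U)\,\mathcal E(x)$, with
\begin{equation}\label{eq:diff}
\mathcal E(x)=-g_j(x-K)+u(x-K)^2,\qquad
\mathcal E(x)-\mathcal E(y)=(y-x)\big[g_j-u(x+y-2K)\big].
\end{equation}
For both signs of $U$, the ranks list $\mathcal E$ in decreasing order. Three rules follow for any evolution that preserves the rank of the isolated levels named below. We state the first two for $U>0$; for $U<0$, exchange $r$ and $l$.

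\emph{Protection.} Let $j<b_\nu$, so that $g_j\ge(\nu-1)u+\gamma$. For $x\le\nu-1$ and $x<y\le2K$, we have $x+y-2K\le\nu-1$, and Eq.~\ref{eq:diff} gives $\mathcal E(x)-\mathcal E(y)\ge\gamma$. Each level of rank $\rho<\nu$ is therefore isolated throughout the half-cycle and ends at $x=\rho$. The remaining levels end at $x\ge\nu$, however they mix among themselves. Hence $\min(x,\nu)=\min(\rho,\nu)$. As $d\ge0$, this implies $\min(r',\nu)=\min(r,\nu)$.

\emph{Shedding.} Let $j_\nu\le j<b_\nu$. Then $g_j$ is at least $\gamma$ away from every integer multiple of $u$, and all levels are isolated. An input with $l=0$ has $K=r/2$, $d=0$ and the last rank $\rho=2K$. It ends at the minimum of $\mathcal E$. If $r>\nu$, then $\mathcal E(r-1)-\mathcal E(r)=g_j-u(r-1)\le-\gamma$. The minimum is not at $x=r$, and so $r'<r$.

\emph{Blocking.} Let $g_j\le-\gamma$. For $x<2K$, we have $\mathcal E(x)-\mathcal E(2K)=(2K-x)(g_j-ux)\le-\gamma$. The level $\rho=0$ is isolated and ends at $x=2K$. For $U>0$, this means that $k'=K$ if and only if $k=K$. For $U<0$, it means that $k'=-K$ if and only if $k=-K$.

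We call a collision transparent if $(r',l')=(r,l)$. Protection and number conservation give two transparent cases for $U>0$: any input with $r=0$ on a bond $j<b_1$, and any input with $r\le\nu$, $l=0$ on a bond $j<b_\nu$. Again, $r$ and $l$ are exchanged for $U<0$.

\subsection{Error bound at finite pump period}

We use the adiabatic theorem to all orders~\cite{asy,nenciu} in the following form. Let $h(\theta)$ be a smooth family of Hermitian matrices whose derivatives all vanish at $\theta=0,1$. Let $P(\theta)$ project onto a group of consecutive eigenvalues that is separated from the others by at least $\Gamma>0$. Then, for every $p$, the propagator $G$ of $i\partial_\theta\psi=(T/2)h\psi$ over $[0,1]$ satisfies
\begin{equation}\label{eq:adiabatic}
\|P(1)G-GP(0)\|\le A'_pT^{-p},
\end{equation}
where $A'_p$ depends only on $p$, $\Gamma$, the dimension, and bounds on $h$ and finitely many of its derivatives.

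We apply this to the bonds $j<b_1$ and to the two bonds $j_0$ and $j_0+1$. In each multiplet, every level named as isolated in an applicable rule forms a group of its own, and the remaining levels form one further group. There are at most $N+1$ groups, with projectors $P_\mu$. Each rule applies on a closed set of values of $g_j$, and $-\gamma-2\Delta_0\le g_j\le4\Delta_0$ on these bonds. The gaps between the groups are thus continuous and positive on finitely many compact sets of $(\theta,g)$. Consequently, $\Gamma$ and $A'_p$ can be chosen to depend only on $p$, $N$, $U$, $\Delta_0$, $\gamma$, $J$ and $f$.

Let $B=\sum_\mu P_\mu(1)GP_\mu(0)$. Equation~\ref{eq:adiabatic} gives $\|B-G\|\le\kappa\equiv(N+1)A'_pT^{-p}$. We may assume $\kappa<1$, since the final bound is otherwise trivial. The operator $B^\dagger B$ commutes with every $P_\mu(0)$, and the singular values of $B$ lie within $\kappa$ of one. Therefore
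\begin{equation}
\tilde G=B(B^\dagger B)^{-1/2}\quad\text{is unitary},\qquad
\tilde GP_\mu(0)=P_\mu(1)\tilde G,\qquad\|\tilde G-G\|\le2\kappa .
\end{equation}
The gate $\tilde G$ obeys the rules exactly. On all other bonds we keep the true gate, $\tilde G=G$. We refer to the resulting evolution as the ideal circuit.

Within a half-cycle, both evolutions conserve the atom number on each active bond and act as the identity on empty bonds. At most $\mathcal N$ bonds are occupied, so the two differ by at most $2\kappa\mathcal N$ in norm. These differences add up over $s$ half-cycles. Changing every tunnelling by at most $\eta$ changes $\hat H$ by at most $2\eta\mathcal N$ in norm, and hence changes the state at $\tau=sT/2$ by at most $\eta T\mathcal Ns$. This proves Eq.~\ref{eq:error} with $A_p=2(N+1)A'_p$. The bounds on probabilities extend to mixed states by averaging.

\subsection{Space-time lines of the ideal circuit}

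At the start of half-cycle $s$, we assign site $s-2a$ to a right-moving line $R_a$ (ground band) and site $2b-s+1$ to a left-moving line $L_b$ (excited band). The lines $R_a$ and $L_b$ cross on bond $j=b-a$ during half-cycle $s=a+b$, provided that $a+b\ge0$. Their occupations change from $(r,l)$ to $(r',l')$ at the crossing. Each line meets the opposite lines in increasing order of their index. Initially, only $R_0,\dots,R_{M-1}$ are occupied. Atoms advance by at most one site per half-cycle, so all crossings with $a<0$ are empty.

We expand the ideal circuit in the occupation basis after every half-cycle. Every history with non-zero amplitude obeys the three rules. A property shared by all such histories therefore holds for the quantum state with certainty, whatever the amplitudes and fermionic signs are. In the following, we fix an arbitrary history.

\subsection{Echoes for repulsive interactions}

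Fix $1\le\nu<N$ and consider the lines $L_b$ with $b<b_\nu$. Their crossings with $a\ge0$ take place on bonds $j=b-a<b_\nu$ and conserve $\min(r,\nu)$. We define
\begin{equation}
\beta_a=j_\nu+(a+1)(N-\nu),\qquad -1\le a\le M-1 .
\end{equation}
Equation~\ref{eq:length} ensures $\beta_a\le b_\nu$. We show by induction that every line $L_b$ with $\beta_a\le b<b_\nu$ is empty when it arrives at $R_{a+1}$. For $a=-1$, this holds because the crossings with $a<0$ are empty.

Suppose that it holds for $a-1$. Then $R_a$ meets empty lines for all $\beta_{a-1}\le b<b_\nu$. These crossings lie in the bulk region $C=\nu$, since
\begin{equation}
b-a\ \ge\ j_\nu+a(N-\nu-1)\ \ge\ j_\nu .
\end{equation}
As long as $r>\nu$, each of them removes at least one atom from $R_a$. After the $N-\nu$ crossings with $\beta_{a-1}\le b<\beta_a$, we thus have $r\le\nu$. The crossings with $\beta_a\le b<b_\nu$ are then transparent and leave $L_b$ empty, which completes the induction.

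Since $\min(r,\nu)$ is conserved, $R_a$ carries exactly $\min(r_a,\nu)$ atoms after crossing $L_{b_\nu-1}$. By number conservation, the lines $b<b_\nu$ carry a total of
\begin{equation}\label{eq:cumulative}
Z_\nu=\sum_{a=0}^{M-1}\big[r_a-\min(r_a,\nu)\big]
\end{equation}
atoms once they have crossed $R_{M-1}$, which is the case for $s\ge b_\nu+M$. The lines $R_a$ with $a\ge M$ start empty and, by protection, stay empty on the bonds $j<b_1$. All later crossings of these $L_b$ are therefore transparent, and their atoms drift back at one unit cell per cycle. Equation~\ref{eq:cumulative} also holds for $\nu=N$, with $Z_N=0$, because all crossings on the bonds $j<b_N$ are transparent.

Echo $\nu$ consists of the lines $b_{\nu+1}\le b<b_\nu$. It contains $Z_\nu-Z_{\nu+1}=Q_\nu$ atoms, which proves Eq.~\ref{eq:echo}. These atoms lie on the lines $b<j_\nu+(N-\nu)M$ and are followed by at least $D-(N-\nu)M$ empty lines. The right-moving lines interleaved with the echo have $a\ge M$ and are empty, so $Q_\nu$ is the atom number in a known interval of sites.

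Finally, the ideal circuit maps initial states with given values of the counts $\#\{a:r_a>\nu\}$ into the subspace with the same values of the echo numbers. These subspaces are mutually orthogonal. The two joint distributions therefore coincide for any superposition.

\subsection{Dissociation for attractive interactions}

For $U<0$, all bonds $j<b_1$ conserve $\min(l,1)$. The lines $L_b$ with $b<b_1$ meet the lines $a\ge0$ only on such bonds, and so remain empty for all times. The first line that can be occupied is $L_{b_1}$, which meets the front $R_0$ of the cloud on bond $b_1$. This proves the first part of (ii).

For the second part, we construct a non-increasing sequence $h_b\ge j_1$, for $b\ge b_1$, such that $L_b$ meets only empty right-moving lines on the bonds $j\le h_b$. The lines $R_a$ with $a\ge M$ have crossed only empty lines before they meet $L_{b_1}$. We can thus start with $h_{b_1}=b_1-M$. Now let $L_b$ arrive at bond $h_b$ with $l$ atoms.

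If $l\le1$, all its crossings on the bonds $j\le h_b$ are transparent. The right-moving lines involved stay empty and meet $L_{b+1}$ on the bonds $j\le h_b+1$. We set $h_{b+1}=h_b$.

If $l\ge2$, we set $h_{b+1}=h_b-(N-2)$. By protection, such a line keeps at least one atom for all later times, so this case occurs for at most $\mathcal N\le NM$ values of $b$. With Eq.~\ref{eq:length},
\begin{equation}
h_{b+1}\ \ge\ b_1-M-(N-2)NM\ =\ b_1-(N-1)^2M\ \ge\ j_1 .
\end{equation}
The $N-1$ bonds $h_b,h_b-1,\dots,h_{b+1}$ therefore lie in the bulk region $C=1$. On each of them, $L_b$ meets an empty line and sheds at least one atom as long as $l>1$. It leaves bond $h_{b+1}$ with $l=1$. Its crossings on the bonds $j<h_{b+1}$ are transparent. The right-moving lines involved stay empty and meet $L_{b+1}$ on the bonds $j\le h_{b+1}$, as required.

In both cases, $L_b$ holds at most one atom after crossing bond $j_1$, and all its later crossings are transparent. This proves (ii). It also shows that the lines $R_a$ with $a\ge M$ are empty on the sites $j\le j_1$.

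For $N=2$, the condition $M\le D$ cannot be relaxed in general. Take a band insulator with $M=D+1$ and a trap with $j_0=b_1$. By blocking, the front pair is transferred intact from $R_0$ to $L_{b_1}$. On the $D$ bonds of the region $C=1$, it meets the full lines $R_1,\dots,R_D$. These crossings are transparent by the Pauli principle, and the pair returns.

\subsection{Return of the cloud from the outer boundary}

We first show that no atom moves beyond site $j_0+1$. For $U<0$, a bond whose right site is empty has $k=-K$. By blocking, site $j_0+1$ stays empty. For $U>0$ and $N=2$, a doubly occupied right site has $k'=K$, which requires the same occupations before the half-cycle. Bond $j_0$ thus never creates a double occupancy on site $j_0+1$. A single atom on that site, next to an empty site $j_0+2$, has $k=-1/2\ne K$ on bond $j_0+1$ and stays in place. By induction over the half-cycles, site $j_0+2$ remains empty. In both cases, the atoms on the sites $j\ge b_1$ are confined to $m=j_0-b_1+2$ sites, and there are at most $Nm$ of them.

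For $s\ge b_1+2M$, all right-moving lines on the sites $j<b_1$ have $a\ge M$. For $U>0$, these lines are empty. Every atom on these sites then belongs to a left-moving line whose later crossings are all transparent. This proves (iii) for $U>0$.

For $U<0$, the atoms on the sites $j\le j_1$ at such a time have returned for good, by the previous subsection. Let $D_1=b_1-j_1$, and suppose that more than $Nm$ atoms lie on the sites $j>j_1$ at a time $s\ge b_1+2M$. We claim that an occupied left-moving line is present on a site $j_1<j\le b_1$ at one of the times $s,\dots,s+D_1$. Otherwise, all crossings in the region $C=1$ during this interval have $l=0$ and are transparent. No atom then leaves to the left, and the region fills with the empty right-moving lines that enter from site $j_1$. At time $s+D_1$, more than $Nm$ atoms would lie on the sites $j\ge b_1$, which is impossible.

The occupied line reaches site $j_1$ within a further $D_1$ half-cycles and carries one atom with it. Hence at least one atom returns in every $2D_1$ half-cycles, until at most $Nm$ are left. This takes no more than $2D_1\mathcal N$ half-cycles, which proves (iii) with $s_0$ as in Eq.~\ref{eq:return}.

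\subsection{Absence of adiabatic drift without dimerisation}

Consider Eq.~\ref{eq:H} on a finite open chain, with a smooth periodic drive and $J_j(\tau)>0$ for all $j$ and $\tau$. We use the sign argument of Lieb and Mattis~\cite{lieb}. Fix the atom number of each spin component, and order the creation operators first by component and then by site. All non-zero off-diagonal elements of $\hat H$ then equal $-J_j(\tau)$ for some $j$, and they connect all configurations. By the Perron-Frobenius theorem, the ground state is non-degenerate at every $\tau$, for any $U$ and any trap. Its gap is continuous and periodic, and so has a positive minimum. For $T\to\infty$, the adiabatic theorem returns the ground state to itself after each cycle, and the displacement vanishes. The tolerance $\eta$ in Eq.~\ref{eq:error} must therefore decrease as the pump is slowed down, although we do not claim that the scaling $\eta T$ is optimal.

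\end{document}
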